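# Nonlinear Lefschetz inequalities for quaternionic Kähler manifolds of negative scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semmelmann and Weingart proved linear inequalities between the Betti numbers of a compact quaternionic Kähler manifold $M^{4n}$ of negative scalar curvature. Under the same hypotheses, with $n\ge3$, we prove that $b_{2j}\ge (2j+1)^{-3j}\,b_2^{\,j}$ for all $j\le n$. Consequently $b_2=O(d^{1/n})$ in arbitrary covers of degree $d$. We also prove a sharp Fujiki-type inequality and an $L^2$ vanishing theorem in degree two. The main tool is a Hodge index theorem for quaternionic Hermitian tensors, which depends on the sign of the scalar curvature.

## 1. Introduction

Throughout, $(M^{4n},g)$, $n\ge2$, is a connected complete quaternionic Kähler manifold of negative scalar curvature, scaled so that $\mathrm{scal}=-16n(n+2)$. Its Kraines form is $\Omega=\omega_1^2+\omega_2^2+\omega_3^2$. A form is *invariant* if it is fixed by $Sp(1)$ at every point. For compact $M$, let $H^k_{\rm inv}\subset H^k(M;\mathbb R)$ be the space of classes whose harmonic representative is invariant.

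### Known results

Semmelmann and Weingart [SW, §5] determined which holonomy representations can carry harmonic forms. For compact $M$ they deduced that $H^k=H^k_{\rm inv}$ for $k<n$, and that
$$b_k=0\ \ (k<n\text{ odd}),\qquad b_k\le b_{k+2}\ \ (k\le 2n-1\text{ odd}),\qquad b_k\le b_{k+4}\ \ (k\le 2n-2).$$
Their eigenvalue estimates were refined in [Ho, HS]. In positive scalar curvature one has $b_2\le1$ [LS], and proofs of the full LeBrun–Salamon conjecture have now been announced [Op, HLW].

In negative scalar curvature, the displayed relations remain, to my knowledge, the best general inequalities between Betti numbers. They bound $b_2$ only linearly, by $b_6$, and they do not relate $b_2$ to $b_4$.

In terms of volume, Gromov's linear bound holds in nonpositive sectional curvature [BGS]. For locally symmetric spaces there are several sublinear bounds:

* $b_2=o(\mathrm{vol})$ along uniformly discrete sequences that Benjamini–Schramm converge to the universal cover, the convergence being automatic in higher rank [ABB];
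* bounds that improve with the injectivity radius [DS];
* power savings for congruence covers [SX, ABB].

None of these gives a power saving for arbitrary covers.

### New results

For $1\le j\le n$ put
$$c_j=(2n+1)^j\binom nj\binom{2n+1}{2j}^{-1}=\prod_{i=1}^j\frac{(2i-1)(2n+1)}{2n+3-2i}.$$
The product is nonincreasing in $n$. Evaluating at $n=j$ gives $c_j\le(2j+1)^{j-1}$.

**Theorem A.** *Let $M$ be compact and let $V\subset H^2_{\rm inv}$ be a subspace of dimension $b\ge1$. Let $V^j\subset H^{2j}(M;\mathbb R)$ be the span of the $j$-fold cup products of elements of $V$. Then, for $1\le j\le n$,*
$$\dim V^j\ \ge\ \frac{j!}{(2j)!\,c_j^2}\,b^j\ \ge\ \Big(\frac{b}{(2j+1)^3}\Big)^j. \tag{1}$$
*Moreover,*
$$\dim\big(V^2+\mathbb R[\Omega]\big)\ \ge\ 1+\frac{2n-1}{4(n+1)}\,(b-1)^2. \tag{2}$$
*For $n\ge3$ one may take $V=H^2(M;\mathbb R)$. Then (1) and (2) are lower bounds for $b_{2j}$ and $b_4$ with $b=b_2$.*

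Since $\dim V^j\le\binom{b+j-1}{j}$, the exponent in (1) is optimal. The coefficient in (2) tends to the optimal value $1/2$ as $n\to\infty$. Theorem A is a quantitative analogue of Verbitsky's theorem on the subalgebra generated by $H^2$ of a hyperkähler manifold [Ve].

**Corollary B.** *Let $M$ be compact and $n\ge3$.*

1. *If $M$ has a cell structure with $\nu$ cells of dimension $2n$, then every connected cover $M'\to M$ of finite degree $d$ satisfies*
$$b_2(M')\le(2n+1)^3(\nu d)^{1/n}.$$
2. *If $M$ has nonpositive sectional curvature, for instance if it is locally symmetric, then $b_2(M)\le C_n\,\mathrm{vol}(M)^{1/n}$, where $C_n$ depends only on $n$.*

There is no congruence, normality or injectivity radius hypothesis. The corollary appears to be new even for quaternionic hyperbolic manifolds.

The exponent $1/n$ is close to optimal. In suitable congruence towers for $SU(n,2)$, theta series give growth of $b_2$ with exponent $\frac{n+2}{(n+1)(n+3)}>\frac1{n+2}$ [CM]. I do not claim to improve the automorphic bounds available for such special towers.

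For compact $M$ and $x\in H^{4k}(M;\mathbb R)$, $0\le k\le n$, write
$$\langle x\rangle=(-1)^k\int_M x\wedge\Omega^{n-k}\Big/\int_M\Omega^n .$$

**Theorem C.** *Let $M$ be compact and $0\neq\alpha\in H^2_{\rm inv}$. Then, for $1\le j\le n$,*
$$0<\langle\alpha^2\rangle^j\le\langle\alpha^{2j}\rangle\le c_j\langle\alpha^2\rangle^j .$$
*In particular $\alpha^{2n}\ne0$. The upper bound is attained by the Kähler class of a compact quotient of $SU(n,2)/S(U(n)\times U(2))$.*

**Theorem D.** *Let $M$ have infinite volume.*

1. *Every closed invariant $2$-form in $L^4$ vanishes. If the quaternionic Weyl curvature is in $L^4$, it vanishes too.*
2. *If $n\ge3$ and $M$ has bounded curvature and positive injectivity radius, then $M$ carries no nonzero $L^2$ harmonic $2$-form.*

Part 2 applies to every infinite connected cover of a compact $M$ with $n\ge 3$. Its analogue in degree four is false (§6). For quotients of quaternionic hyperbolic space, vanishing theorems in terms of the critical exponent are due to Carron and Pedon [CP].

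## 2. Hermitian tensors

### Conventions

We use the conventions of [SW, §2]. Locally $T_{\mathbb C}M=H\otimes E$, where $H$ and $E$ have ranks $2$ and $2n$. They carry parallel symplectic forms $\sigma_H$ and $\sigma$, with $g=\sigma_H\otimes\sigma$. We write $he$ for $h\otimes e$. The symbols $h_0,h_1$ denote any basis of $H_x$ with $\sigma_H(h_0,h_1)=1$. Tensors are extended complex multilinearly.

By [SW, Lemma 2.3], the curvature is $R=2(R^H+R^E)+W$. Here $R^H$ and $R^E$ are parallel, and $W$ is the quaternionic Weyl curvature. Evaluated on $(he,h'e')$, both $R^E$ and $W$ contain the factor $\sigma_H(h,h')$. The formula for $R^H$ therefore gives
$$R_{h_0e,\,h_0e'}(h_1e'')=4\,\sigma(e,e')\,h_0e''. \tag{3}$$

### Mixed discriminants

A real symmetric $2$-tensor $\Theta$ is *Hermitian* if it is $Sp(1)$-invariant. Then $\Theta=\sigma_H\otimes\theta$, where $\theta(e,e')=\Theta(h_0e,h_1e')$ is a skew form on $E$. For any symmetric tensor $S$, its $Sp(1)$-average $S^{\mathbb H}$ is Hermitian and corresponds to the skew form
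$$\tfrac12\big[S(h_0e,h_1e')-S(h_0e',h_1e)\big]. \tag{4}$$

Define the mixed discriminant and the normalized symmetric functions by
$$D(\Theta_1,\dots,\Theta_n)=\frac{\theta_1\wedge\dots\wedge\theta_n}{\sigma^n},\qquad s_j(\Theta)=\frac{\theta^j\wedge\sigma^{n-j}}{\sigma^n}.$$

Given $\Theta$, the space $T_xM$ splits into quaternionic lines $L_1,\dots,L_n$, orthogonal for both $g$ and $\Theta$, with $\Theta=t_i\,g$ on $L_i$. Write $L_i\otimes\mathbb C=H\otimes E_i$. Then $\sigma=\sum\sigma|_{E_i}$ and $\theta=\sum t_i\,\sigma|_{E_i}$. Hence
$$s_j(\Theta)=\binom nj^{-1}\sum_{|K|=j}\ \prod_{i\in K}t_i .$$

In particular $D$ is the polarization of the Moore determinant $t_1\cdots t_n$. This is a hyperbolic polynomial, whose cone consists of the positive definite tensors. We use two standard consequences of Gårding's theory [Gå]; see also [Al1].

* **(G1)** $D(\Theta_1,\dots,\Theta_n)\ge0$ if all $\Theta_i\ge0$. Hence $D$ is monotone in each argument on such tensors.
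* **(G2)** If $\Theta_3,\dots,\Theta_n>0$ and $\Psi$ is any Hermitian tensor, then
$$D(\Psi,\Psi,\Theta_3,\dots,\Theta_n)\,D(g,g,\Theta_3,\dots,\Theta_n)\le D(\Psi,g,\Theta_3,\dots,\Theta_n)^2.$$

### Closed tensors

For $h\in H_x$ and a local section $\psi$ of $\Lambda^kE^*$, put
$$d_h\psi=\sum_\mu e^\mu\wedge\nabla_{he_\mu}\psi ,$$
where $(e_\mu)$ and $(e^\mu)$ are dual bases. This operator obeys the graded Leibniz rule. Call a Hermitian tensor field $\Theta$ *closed* if $d_h\theta=0$ for all $x$ and all $h\in H_x$. The metric $g$ is closed.

These operators, and the operator $B$ below, come from Baston's complex and quaternionic pluripotential theory [Ba, Al2, WW]. We prove the properties we need.

For a function $u$ and an invariant $2$-form $\alpha$, define Hermitian tensors
$$Bu=u\,g+\tfrac12(\nabla^2u)^{\mathbb H},\qquad \Theta_\alpha(X,Y)=\frac1{2n+1}\sum_k\alpha(X,X_k)\,\alpha(Y,X_k),$$
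where $(X_k)$ is a real orthonormal frame. Note that $\Theta_\alpha\ge0$. We also allow $\alpha$ to take values in a Euclidean vector bundle with a metric connection. The product in the definition of $\Theta_\alpha$ is then the fibre inner product.

**Lemma 1.** *The tensor $Bu$ is closed. If $d^\nabla\alpha=0$, then $\Theta_\alpha$ is closed.*

*Proof.* Any nonzero $h\in H_x$ can serve as $h_0$.

Let $\eta$ be the skew form of $(\nabla^2u)^{\mathbb H}$, and let $\mathfrak S$ denote the cyclic sum over $e,e',e''$. By (4), the Ricci identity and (3),
$$\begin{aligned}
d_{h_0}\eta(e,e',e'')&=\tfrac12\,\mathfrak S\big[\nabla^3u(h_0e,h_0e',h_1e'')-\nabla^3u(h_0e',h_0e,h_1e'')\big]\\
&=-\tfrac12\,\mathfrak S\;du\big(R_{h_0e,h_0e'}(h_1e'')\big)\\
&=-2\,\mathfrak S\;\sigma(e,e')\,du(h_0e'')\\
&=-2\,d_{h_0}(u\sigma)(e,e',e'').
\end{aligned}$$
Thus $d_{h_0}(u\sigma+\frac12\eta)=0$, which is the first claim.

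An invariant $2$-form has the shape $\alpha=\sigma_H\otimes a$ with $a$ symmetric. Evaluating $d^\nabla\alpha=0$ on $(h_0e,h_0e',h_1e'')$ gives
$$(\nabla_{h_0e}a)(e',e'')=(\nabla_{h_0e'}a)(e,e'').$$
The skew form $\theta_\alpha(e',e'')$ is a parallel contraction of $a(e',\cdot)\otimes a(e'',\cdot)$. So $(\nabla_{h_0e}\theta_\alpha)(e',e'')$ is the sum of a term symmetric in $(e,e')$ and a term symmetric in $(e,e'')$. Its alternation vanishes. ∎

**Lemma 2.** *Let $\Theta_2,\dots,\Theta_n$ be closed. Define a symmetric tensor $N$ on covectors by*
$$N(\xi,\zeta)=D\Big(\tfrac12(\xi\otimes\zeta+\zeta\otimes\xi)^{\mathbb H},\Theta_2,\dots,\Theta_n\Big).$$
*Then*
$$D(Bu,\Theta_2,\dots,\Theta_n)=u\,D(g,\Theta_2,\dots,\Theta_n)+\tfrac12\operatorname{div}(N\,du).$$

*Proof.* It suffices to show that $\operatorname{div}N=0$. Put $\psi=\theta_2\wedge\dots\wedge\theta_n$, so that $d_h\psi=0$ for all $h$. For a covector $\xi$, put $\xi_a(e)=\xi(h_ae)$. By (4),
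$$N(\xi,\zeta)\,\sigma^n=\tfrac14(\xi_0\wedge\zeta_1+\zeta_0\wedge\xi_1)\wedge\psi .$$
Taking the divergence in the first argument gives
$$(\operatorname{div}N)(\zeta)\,\sigma^n=\tfrac14\big(\zeta_0\wedge d_{h_1}\psi-\zeta_1\wedge d_{h_0}\psi\big)=0.\qquad∎$$

## 3. A Hodge index theorem

The following argument is modelled on the Bochner proof of the Alexandrov–Fenchel inequality by Shenfeld and van Handel [SvH].

Fix closed positive definite tensors $\Theta_3,\dots,\Theta_n$; the list is empty if $n=2$. Define
$$\rho=D(g,g,\Theta_3,\dots,\Theta_n)>0,\qquad \ell(\Psi)=\rho^{-1}D(\Psi,g,\Theta_3,\dots,\Theta_n),$$
$$Q(\Psi,\Psi')=\int_M D(\Psi,\Psi',\Theta_3,\dots,\Theta_n),\qquad (u,v)_\rho=\int_M uv\,\rho .$$
Let $N$ be the tensor of Lemma 2 for the list $g,\Theta_3,\dots,\Theta_n$, and put
$$Pu=-\frac1{2\rho}\operatorname{div}(N\,du).$$

Where all $\Theta_i\ge\varepsilon g$, (G1) gives $N(\xi,\xi)\ge\varepsilon^{n-2}|\xi|^2/4n$. So $P$ is elliptic. It is also symmetric and nonnegative for $(\cdot,\cdot)_\rho$. If all $\Theta_i=g$, then $\rho=1$, $\ell=s_1$ and $P=\Delta/8n$.

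**Lemma 3.** *Let $\Psi$ be closed. Assume either that $M$ is compact, or that all $\Theta_i=g$ and $\Psi\in L^2$. Then, for every $u\in C_c^\infty(M)$,*
$$Q(\Psi,\Psi)+(u,Pu)_\rho\le\|\ell(\Psi)-Pu\|_\rho^2. \tag{5}$$

*Proof.* Put $f=\ell(\Psi)$. Lemma 2 gives $\ell(Bu)=u-Pu$. After integration it also gives
$$Q(Bu,\Psi')=(u,\ell(\Psi'))_\rho\qquad\text{for every closed }\Psi'.$$
By Lemma 1 this applies to $\Psi'=Bu$ as well as to $\Psi'=\Psi$.

Now apply (G2) to $\Psi+Bu$, divide by $\rho$ and integrate:
$$Q(\Psi,\Psi)+2(u,f)_\rho+(u,u-Pu)_\rho\le\|(f-Pu)+u\|_\rho^2 .$$
Expanding the right side and cancelling gives (5). ∎

The sign of the curvature matters here. In positive scalar curvature the Hessian enters $B$ with the opposite sign, and $P$ is replaced by $-P$. As a check on the constants, taking $\Psi=0$ and $\Theta_i=g$ in (5) recovers the bound $\lambda_1\ge8n$ on functions that follows from [SW, Proposition 4.3].

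**Proposition 4.** *If $M$ is compact, then every closed Hermitian tensor $\Psi$ satisfies*
$$Q(\Psi,\Psi)\,Q(g,g)\le Q(\Psi,g)^2 .$$

*Proof.* The inequality is unchanged when a constant multiple of $g$ is subtracted from $\Psi$. So we may assume $Q(\Psi,g)=0$, that is, $(\ell(\Psi),1)_\rho=0$. The kernel of $P$ consists of the constants, so $Pu=\ell(\Psi)$ has a smooth solution. Then (5) gives $Q(\Psi,\Psi)\le-(u,Pu)_\rho\le0$. ∎

For compact $M$, let $\mathbb E$ denote the mean value over $M$, and put $m_j(\Theta)=\mathbb E\,s_j(\Theta)$.

**Corollary 5.** *If $M$ is compact and $\Theta\ge0$ is closed, then $m_j(\Theta)\le m_1(\Theta)^j$ for $1\le j\le n$.*

*Proof.* By continuity we may replace $\Theta$ by $\Theta+\varepsilon g$, so that all $m_k>0$. Let $1\le k\le n-1$. Apply Proposition 4 with $\Psi=\Theta$, taking $k-1$ of the $\Theta_i$ equal to $\Theta$ and the others equal to $g$. This gives $m_{k+1}m_{k-1}\le m_k^2$. Since $m_0=1$, every ratio $m_{k+1}/m_k$ is at most $m_1$. ∎

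## 4. Powers of a class: proof of Theorem C

In §§4–5, $M$ is compact. We use the following results of [SW, §1, Proposition 5.1, Lemma 5.2]. Let $U_a$, $0\le a\le n$, be the irreducible $Sp(n)$-module with highest weight $(2^a,0^{n-a})$, with $Sp(1)$ acting trivially.

* **(SW1)** The Hodge Laplacian commutes with every bundle map induced by an $Sp(1)Sp(n)$-equivariant endomorphism of the exterior algebra.
* **(SW2)** Invariant harmonic forms take values in the sum of the isotypic components of the $U_a$. The module $U_a$ occurs exactly in degrees $2a,2a+4,\dots,4n-2a$, once in each.

By (SW1), the harmonic part of a closed invariant form is invariant. So $H^*_{\rm inv}$ is a subalgebra, and it contains $[\Omega]$.

Let $I$ range over the $2$-sphere of compatible complex structures at a point, with Kähler forms $\omega_I$. Averaging over this sphere gives
$$\operatorname{avg}_I\ \omega_I^{2m}=\frac{\Omega^m}{2m+1}. \tag{6}$$

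The next lemma is the Hodge–Riemann positivity familiar from positive scalar curvature; compare [Fu, DGLS].

**Lemma 6.** *For $0\le j\le n$, the bilinear form $\langle xy\rangle$ is positive definite on $H^{2j}_{\rm inv}$.*

*Proof.* Let $\phi$ be a real form in the copy of $U_a$ in degree $2a$. Being invariant, it has type $(a,a)$ for every $I$.

It is also primitive for every $I$. Indeed, contraction with $\omega_I$ is $Sp(n)$-equivariant. All $Sp(n)$-weights of $\Lambda^{2a-2}(H\otimes E)$ have $\ell^1$-norm at most $2a-2$, so this space contains no copy of $U_a$.

Hermitian linear algebra now gives
$$\phi\wedge\omega_I^{2n-2a+1}=0,\qquad(-1)^a\phi^2\wedge\omega_I^{2n-2a}=(2n-2a)!\,|\phi|^2\,\mathrm{vol}.$$
By (6),
$$\phi\wedge\Omega^{n-a+1}=0,\qquad(-1)^a\phi^2\wedge\Omega^{n-a}=(2n-2a+1)!\,|\phi|^2\,\mathrm{vol}. \tag{7}$$

Thus multiplication by $\Omega^s$ is injective on this copy of $U_a$ for $s\le n-a$. By (SW2), an invariant harmonic $2j$-form can therefore be written
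$$x=\sum_{a\le j,\ a\equiv j\ (2)}\Omega^{(j-a)/2}\wedge\phi_a ,$$
with $\phi_a$ as above. In $(-1)^jx^2\wedge\Omega^{n-j}$ the cross terms vanish by the first identity in (7). The diagonal terms are positive multiples of $|\phi_a|^2\,\mathrm{vol}$ by the second. ∎

From now on $H^{2j}_{\rm inv}$ carries the Euclidean norm $\|x\|^2=\langle x^2\rangle$. Note that $\langle\Omega x\rangle=-\langle x\rangle$ for $x\in H^{4k}$ with $k<n$. We identify classes of degree two with their harmonic representatives.

**Lemma 7.** *For $\alpha\in H^2_{\rm inv}$ and $1\le j\le n$, we have $\langle\alpha^{2j}\rangle=c_j\,m_j(\Theta_\alpha)$. In particular $\|\alpha\|^2=m_1(\Theta_\alpha)$.*

*Proof.* At a point write $\alpha=g(A\cdot,\cdot)$. The skew endomorphism $A$ commutes with every $I$.

Fix $I$. Then $S=-IA$ is symmetric and $I$-linear, and $\alpha=\omega_I(S\cdot,\cdot)$. Moreover $S$ anticommutes with the compatible complex structures orthogonal to $I$. So its $2n$ eigenvalues as a complex-linear map have the form $\pm\lambda_1,\dots,\pm\lambda_n$. Since $S^2=-A^2$, the eigenvalues of $\Theta_\alpha$ are $t_i=\lambda_i^2/(2n+1)$.

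The $2j$-th elementary symmetric function of the numbers $\pm\lambda_i$ is $(-1)^j$ times the $j$-th one of the $\lambda_i^2$. Hence
$$(-1)^j\alpha^{2j}\wedge\omega_I^{2n-2j}=\binom{2n}{2j}^{-1}\binom nj(2n+1)^j\,s_j(\Theta_\alpha)\;\omega_I^{2n}.$$
Average over $I$ using (6). Since $\frac{2n-2j+1}{2n+1}\binom{2n}{2j}^{-1}=\binom{2n+1}{2j}^{-1}$, we obtain
$$(-1)^j\alpha^{2j}\wedge\Omega^{n-j}=c_j\,s_j(\Theta_\alpha)\,\Omega^n .$$
Integrating proves the lemma. ∎

**Lemma 8.** *Let $\alpha_1,\dots,\alpha_b\in H^2_{\rm inv}$ be orthonormal. Put $q=\sum_r\alpha_r^2$ and $\mu_k=\langle q^k\rangle$. Then $\mu_j\ge b^j$ for $0\le j\le n$.*

*Proof.* For a tuple $\mathbf r=(r_1,\dots,r_m)$, write $\alpha_{\mathbf r}=\alpha_{r_1}\cdots\alpha_{r_m}$. Let $1\le k\le n-1$, and let $\mathbf r$ range over all tuples of length $k-1$. The classes $\Omega\alpha_{\mathbf r}$ and $q\alpha_{\mathbf r}$ lie in $H^{2k+2}_{\rm inv}$, and
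$$\sum_{\mathbf r}\|\Omega\alpha_{\mathbf r}\|^2=\mu_{k-1},\qquad\sum_{\mathbf r}\|q\alpha_{\mathbf r}\|^2=\mu_{k+1},\qquad\sum_{\mathbf r}\langle\Omega\alpha_{\mathbf r}\cdot q\alpha_{\mathbf r}\rangle=-\mu_k .$$
Cauchy–Schwarz gives $\mu_k^2\le\mu_{k-1}\mu_{k+1}$. Since $\mu_0=1$ and $\mu_1=b$, induction gives $\mu_{k+1}\ge b\mu_k$. ∎

*Proof of Theorem C.* The lower bound follows from Lemma 6 and the case $b=1$ of Lemma 8.

For the upper bound, $\Theta_\alpha$ is closed by Lemma 1. Lemma 7 and Corollary 5 give
$$\langle\alpha^{2j}\rangle=c_j\,m_j(\Theta_\alpha)\le c_j\,m_1(\Theta_\alpha)^j=c_j\langle\alpha^2\rangle^j .$$
The Kähler form of $SU(n,2)/S(U(n)\times U(2))$ is invariant and has $\Theta_\alpha=g/(2n+1)$. So equality holds for it. ∎

## 5. Proof of Theorem A

Fix an orthonormal basis $\alpha_1,\dots,\alpha_b$ of $V$, and fix $j\le n$. Consider the symmetric tensor
$$T(v_1,\dots,v_{2j})=\langle v_1\cdots v_{2j}\rangle\qquad(v_i\in V).$$
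Let $G$ be the Gram matrix of the $b^j$ products $\alpha_{\mathbf r}$ of length $j$. By Lemma 6 it is positive semidefinite of rank $\dim V^j$. Moreover
$$\operatorname{tr}G=\mu_j\ge b^j,\qquad\operatorname{tr}G^2=|T|^2,$$
where $|T|$ is the Hilbert–Schmidt norm. Cauchy–Schwarz applied to the nonzero eigenvalues of $G$ gives
$$\dim V^j\ge\frac{(\operatorname{tr}G)^2}{\operatorname{tr}G^2}\ge\frac{b^{2j}}{|T|^2}. \tag{8}$$
It remains to bound $|T|^2$ by a multiple of $b^j$.

### Step 1. A functional on polynomials

For a homogeneous polynomial $p$ of degree $2j$ on $V$, let $\tau(p)$ be the Hilbert–Schmidt pairing of $T$ with the symmetric tensor of $p$. Extend $\tau$ complex linearly. If $p$ is the product of the linear forms dual to $v_1,\dots,v_{2j}$, then $\tau(p)=T(v_1,\dots,v_{2j})$.

By Banach's theorem [Ban], a symmetric multilinear form on a Euclidean space has the same supremum norm as its associated polynomial. So Theorem C gives
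$$|T(v_1,\dots,v_{2j})|\le c_j\prod_i\|v_i\| .$$

For a complex-valued linear form $\lambda$ on $V$, put $|\lambda|^2=\sum_r|\lambda(\alpha_r)|^2$. Then $|\operatorname{Re}\lambda|+|\operatorname{Im}\lambda|\le\sqrt2\,|\lambda|$. Expanding into real and imaginary parts, we get
$$|\tau(\lambda_1\cdots\lambda_{2j})|\le2^jc_j\prod_i|\lambda_i| . \tag{9}$$

For $x\in M$, define the polynomial $p_x(\alpha)=s_j(\Theta_\alpha(x))$. By Lemma 7, the polynomial of $T$ is $c_j\,\mathbb E\,p_x$. Therefore
$$|T|^2=c_j\,\mathbb E\,\tau(p_x). \tag{10}$$

### Step 2. A pointwise estimate

Put $\Sigma=\sum_r\Theta_{\alpha_r}$. We claim that
$$|\tau(p_x)|\le\frac{(2j)!}{j!}\,c_j\,s_j(\Sigma(x)). \tag{11}$$

Choose quaternionic lines $L_i$ diagonalizing $\Sigma(x)$, with eigenvalues $t_i\ge0$. Choose a unitary symplectic basis $e_{2i-1},e_{2i}$ of each $E_i$, and take $h_0,h_1$ unitary. Expanding $\sigma^{n-j}$ in this basis gives
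$$p_x(\alpha)=\binom nj^{-1}\sum_{|K|=j}\operatorname{Pf}\big(\theta_\alpha|_{E_K}\big),\qquad E_K=\bigoplus_{i\in K}E_i . \tag{12}$$

For $Z\in T_xM\otimes\mathbb C$, define linear forms on $V$ by $\lambda_{Z,k}(\alpha)=(2n+1)^{-1/2}\alpha_x(Z,X_k)$. Then
$$\theta_\alpha(e_\mu,e_{\mu'})=\sum_k\lambda_{h_0e_\mu,k}(\alpha)\,\lambda_{h_1e_{\mu'},k}(\alpha),\qquad\sum_k|\lambda_{Z,k}|^2=\Sigma(Z,\bar Z).$$
The vector $h_ae_\mu$ is a unit vector in $L_{\lceil\mu/2\rceil}\otimes\mathbb C$. So Cauchy–Schwarz gives
$$\sum_k|\lambda_{h_0e_\mu,k}|\,|\lambda_{h_1e_{\mu'},k}|\le\sqrt{t_{\lceil\mu/2\rceil}\,t_{\lceil\mu'/2\rceil}}\,. \tag{13}$$

Each Pfaffian in (12) is a signed sum of $(2j-1)!!$ products of $j$ entries. In each product, every one of the $2j$ basis vectors of $E_K$ occurs exactly once. By (9) and (13), the value of $\tau$ on such a product has modulus at most $2^jc_j\prod_{i\in K}t_i$. Summing, and using $2^j(2j-1)!!=(2j)!/j!$, proves (11).

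### Step 3. Integration

The tensor $\Sigma$ is closed and nonnegative, and $m_1(\Sigma)=b$. Corollary 5 gives $m_j(\Sigma)\le b^j$. By (10) and (11),
$$|T|^2\le\frac{(2j)!}{j!}\,c_j^2\,b^j .$$
Together with (8), this is the first inequality in (1). The second follows from $c_j\le(2j+1)^{j-1}$ and $(2j)!/j!\le(2j)^j$.

### Step 4. The refinement for $j=2$

Write $\Theta_{\sum y_r\alpha_r}=\sum_{r,s}y_ry_s\Theta_{rs}$ with $\Theta_{rs}=\Theta_{sr}$. By polarization, each $\Theta_{rs}$ is closed and $m_1(\Theta_{rs})=\delta_{rs}$. Define a symmetric $b^2\times b^2$ matrix by
$$S_{rs,r's'}=\mathbb E\,D(\Theta_{rs},\Theta_{r's'},g,\dots,g).$$
Regard $\delta=(\delta_{rs})$ as a vector in $\mathbb R^{b^2}$. Proposition 4, with all $\Theta_i=g$, applies to every real linear combination of the $\Theta_{rs}$. It says that $S\le\delta\delta^{\top}$.

By Lemma 7, $T$ is the total symmetrization of $c_2S$. Since $G\ge0$,
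$$\operatorname{tr}G^2=c_2\operatorname{tr}(GS)\le c_2\,\delta^{\top}G\delta=c_2\,\mu_2 .$$

We have $\|\Omega\|=1$ and $\langle\Omega\,\alpha_r\alpha_s\rangle=-\delta_{rs}$. So the projections of the classes $\alpha_r\alpha_s$ to $[\Omega]^\perp$ have Gram matrix $G'=G-\delta\delta^{\top}$. Using $\mu_2\ge b^2$, we find
$$\operatorname{tr}G'=\mu_2-b,\qquad\operatorname{tr}G'^2=\operatorname{tr}G^2-2\mu_2+b^2\le(c_2-1)\mu_2 .$$
Therefore
$$\operatorname{rank}G'\ge\frac{\big(\sqrt{\mu_2}-b/\sqrt{\mu_2}\big)^2}{c_2-1}\ge\frac{(b-1)^2}{c_2-1}.$$
Since $c_2-1=4(n+1)/(2n-1)$, this proves (2).

Finally, $H^2=H^2_{\rm inv}$ for $n\ge3$ by [SW, Proposition 5.8]. ∎

## 6. Covers and infinite volume

*Proof of Corollary B.* Theorem A with $j=n$ gives
$$b_2\le(2n+1)^3\,b_{2n}^{1/n}.$$
For part 1, apply this to $M'$. Lifting the cell structure shows that $b_{2n}(M')\le\nu d$.

For part 2 we use Gromov's theorem [BGS]. It states that a closed real-analytic Riemannian manifold with sectional curvature in $[-1,0]$, whose universal cover has no Euclidean factor, satisfies $\sum_kb_k\le C\,\mathrm{vol}$ with $C$ depending only on the dimension.

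Our metric is Einstein, hence analytic. Since $\mathrm{Ric}=-4(n+2)g$, there is no Euclidean factor. Nonpositivity of the sectional curvature then forces it to lie in $[-4(n+2),0]$. So the theorem applies after a rescaling that depends only on $n$. ∎

*Proof of Theorem D.* (1) Let $\alpha\in L^4$ be an invariant $2$-form, possibly bundle-valued, with $d^\nabla\alpha=0$. This includes $\alpha=W$, by the second Bianchi identity and the fact that $R-W$ is parallel.

The tensor $\Theta_\alpha$ is closed, nonnegative and in $L^2$. Put $f=s_1(\Theta_\alpha)$, a positive constant multiple of $|\alpha|^2$. Apply Lemma 3 with all $\Theta_i=g$, so that $P=\Delta/8n$. Since $Q(\Theta_\alpha,\Theta_\alpha)\ge0$,
$$(u,Pu)_{L^2}\le\|f-Pu\|_{L^2}^2\qquad(u\in C_c^\infty).$$
By completeness $P$ is essentially self-adjoint, so this inequality extends to its domain.

Take $u=(P+\varepsilon)^{-1}f$, and let $\mathsf m$ be the spectral measure of $f$. The inequality becomes
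$$\int\frac{\lambda}{(\lambda+\varepsilon)^2}\,d\mathsf m(\lambda)\le\int\frac{\varepsilon^2}{(\lambda+\varepsilon)^2}\,d\mathsf m(\lambda).$$
An $L^2$ harmonic function on a complete manifold is constant, and so vanishes when the volume is infinite. Thus $\mathsf m(\{0\})=0$. As $\varepsilon\downarrow0$, the right side tends to $0$ and the left side increases to $\int\lambda^{-1}d\mathsf m$. Hence $\mathsf m=0$, so $f=0$ and $\alpha=0$.

(2) The complement of the invariant $2$-forms is
$$\mathrm{Sym}^2H\ \oplus\ (\mathrm{Sym}^2H\otimes\Lambda_0^2E).$$
On these two summands, [SW, Proposition 2.6 and Theorem 3.1] give the local operator identity
$$\Delta=\mathcal D_l^2+2(n-l)(n+l+2),$$
with $l=n-2$ and $l=|n-4|$ respectively. Here $\mathcal D_l$ is the Dirac operator twisted by $\mathrm{Sym}^lH$.

For $n\ge3$ both constants are positive. By (SW1), which is also local, and by completeness, an $L^2$ harmonic $2$-form is therefore invariant and closed. The bounded geometry and local elliptic estimates make it bounded. So it lies in $L^4$, and part 1 applies. ∎

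**Remark (degree four).** Let $\Gamma<Sp(n-1,1)$ be a torsion-free cocompact lattice, and let $M=\Gamma\backslash\mathbb HH^n$. This manifold has infinite volume and bounded geometry. It is diffeomorphic to the normal bundle of $Y=\Gamma\backslash\mathbb HH^{n-1}$.

That bundle is associated with the standard representation of $Sp(1)$, so its Euler form is a nonzero multiple of $\Omega|_Y$. A compactly supported Thom form $\beta$ therefore satisfies $\int_M\beta^2\wedge\Omega^{n-2}\ne0$. Hence $\beta$ is not an $L^2$ limit of exact forms, and its harmonic part is nonzero. So Theorem D(2) does not extend to degree four.
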